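\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\0}{\varnothing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\Id}{\mathrm{Id}}

\title{Big Ramsey spectra of countable structures\\ of finite clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the countable relational structures of finite clique-width that have finite big Ramsey spectra. Structures of finite clique-width include all chains, trees, cographs, N-free partial orders and graphs of finite tree-width. We prove that such a structure has finite big Ramsey degrees in all dimensions as soon as its two-element substructures do. This happens if and only if it is bi-embeddable with a structure of finite rank, that is, one generated by a finite scheme of nested iterations. In particular, up to bi-embeddability only countably many of these structures have finite spectra.

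\bigskip
\noindent\textbf{AMS Subj.\ Classification (2020): 05D10, 05C55, 06A07}
\end{abstract}

\section{Introduction}

The subject of this paper goes back to the following result.

\begin{THM}[Ramsey \cite{Ramsey}]
If the $n$-element subsets of $\omega$ are colored with finitely many colors, then all $n$-element subsets of some infinite set have the same color.
\end{THM}

When $\omega$ is replaced by another countable structure $M$ in a finite relational language, one can usually only hope to bound the number of colors. Let $T(n,M)$ be the least $t$ such that every finite coloring of $\binom Mn$ takes at most $t$ values on some substructure isomorphic to $M$, and let $T(n,M)=\infty$ if there is no such $t$. Thus $T(n,M)$ is finite exactly when all $n$-element substructures have finite big Ramsey degrees in the sense of \cite{KPT}. Following Ma\v sulovi\'c \cite{Mas}, we call
$$
\spec(M)=(T(1,M),T(2,M),T(3,M),\ldots)
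$$
the \emph{big Ramsey spectrum} of $M$, and say that it is \emph{finite} if all its entries are. The basic problem is to determine which structures have finite spectra.

For chains the answer is known. Non-scattered chains have finite spectra by the work of Galvin, Laver and Devlin (see \cite{Devlin}), and Laver \cite{Laver} proved that $T(1,C)<\infty$ for scattered $C$. Ma\v sulovi\'c \cite{Mas} showed that $T(2,C)=\infty$ for scattered chains of infinite Hausdorff rank, and that $\spec(C)$ is finite for those of finite rank with bounded finite sums. Dasilva Barbosa, Ma\v sulovi\'c and Nenadov removed the last restriction.

\begin{THM}[\cite{Mas,DMN}]\label{thm.chains}
A countable chain has finite spectrum if and only if it is non-scattered or has finite Hausdorff rank. Every other countable chain $C$ satisfies $T(2,C)=\infty$.
\end{THM}

Ma\v sulovi\'c and Tolji\'c \cite{MT} extended the analysis to structures with a finite monomorphic decomposition, which are assembled from finitely many chains. Trees already behave differently. The binary tree has finite spectrum by Milliken's theorem \cite{Milliken}. The homogeneous two-branching pseudotree, which is the analogue of $\QQ$, does not, although its finite chains have finite degrees (see \cite{CDW}).

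In this paper we solve the problem for all structures of finite clique-width. These are the structures that monadic second-order logic can interpret in a finitely colored binary tree. Among them are all countable finitely colored chains, trees and pseudotrees, cographs, N-free partial orders and graphs of finite tree-width.

\begin{THM}\label{thm.main}
Let $M$ be a countable structure of finite clique-width in a finite relational language. The following are equivalent:

$(a)$ $\spec(M)$ is finite;

$(b)$ $T(2,M)<\infty$;

$(c)$ $M$ is bi-embeddable with a structure of finite rank.
\end{THM}

Structures of finite rank are defined in Section~\ref{sec.rank}. Informally, one starts from finite trees and applies the following operation finitely many times: stack an infinite sequence of growing pieces of smaller rank, where the growth is described by a regular expression. Both $\omega$ and $\QQ$ arise in one step.

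Theorem~\ref{thm.main} assumes no homogeneity and no well-quasi-ordering, and the relations may have any arity. Pairs cannot be replaced by points in $(b)$, as $\omega^\omega$ shows. We do not compute the exact values of the degrees.

Several ideas in the proof come from earlier work. The use of an oscillation coloring to bound a rank is due to Galvin (see \cite{Osc}) and is the basis of the negative result in \cite{Mas}. Colcombet's splits \cite{Colcombet} were combined with gap embeddings by Dumas and Lopez \cite{DL} in their study of well-quasi-ordered classes of finite graphs. Our grammars are the algebras of Hasegawa \cite{Hasegawa}, and our expressions adapt the regular expressions for ideals of trees in \cite{GS}.

The paper is organized as follows. Section~\ref{sec.prelim} collects definitions and the results that we quote. In Section~\ref{sec.terms} we show that a structure satisfying $(b)$ is presented by an infinite term. In Section~\ref{sec.expr} we describe ideals of finite terms and prove a Ramsey theorem for them. We prove $(c)\Rightarrow(a)$ in Section~\ref{sec.rank} and $(b)\Rightarrow(c)$ in Section~\ref{sec.pairs}. We end with an open problem.

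\section{Preliminaries}\label{sec.prelim}

All structures are countable and have finite relational languages. A \emph{copy} of $M$ is a subset of $M$ that induces a structure isomorphic to $M$. Bi-embeddable structures have the same spectrum.

From now on trees are rooted, have height at most $\omega$, and grow upwards. We write $u\wedge v$ for the meet of two nodes, $[u,v]$ and $(u,v]$ for paths, and $Z_v=\{u\in Z:u\ge v\}$. A \emph{branch} is an infinite path from the root. The branches carry the usual topology.

Let $D$ be a tree in which each node has at most two children, left and right, and has a \emph{weight} in a finite monoid. For $u\le v$ let $m(u,v)$ be the product of the weights along $(u,v]$. The \emph{diagram} of a tuple of maximal nodes is the isomorphism type of the finite tree formed by its entries and their meets. It records the position of each entry, the left-right order, the weights of these nodes and the products $m(u,v)$ between them.

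A structure has \emph{finite clique-width} if its elements can be identified with the maximal nodes of such a tree so that the diagram of a tuple determines its atomic type. By the composition method, this says that the structure has a monadic second-order interpretation in a finitely colored binary tree; the weights are theories of bounded quantifier rank. For graphs and digraphs it is equivalent to a bound on the clique-width of the finite induced subgraphs. See \cite{Courcelle,Blumensath}. The proof of Theorem~\ref{thm.main} uses only the definition just given.

\begin{THM}[Colcombet \cite{Colcombet}]\label{thm.split}
For every $D$ as above there are $h<\omega$ and $s:D\to\{1,\ldots,h\}$ with the following property. If $u<v<w$, $s(u)=s(v)=s(w)=j$ and $s\le j$ on $[u,w]$, then $m(u,w)=m(u,v)$.
\end{THM}

Let $R$ be a finitely branching tree without maximal nodes. A \emph{strong subtree} with levels $n_0<n_1<\ldots$ is obtained by choosing one node of height $n_0$ and, above each child of a chosen node of height $n_i$, exactly one node of height $n_{i+1}$. The \emph{level product} of several trees consists of the tuples, with one node from each tree, whose entries have equal heights.

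\begin{THM}[Halpern, L\"auchli \cite{HL}; see \cite{Milliken}]\label{thm.HL}
Consider finitely many finitely branching trees without maximal nodes. Every finite coloring of their level product is constant on the level product of some strong subtrees with a common set of levels.
\end{THM}

An \emph{ideal} of a quasi-order is a nonempty, directed, downward closed set. In a well-quasi-order (wqo) the downward closed sets are well-founded under inclusion, and each is a finite union of ideals. An ideal contained in a finite union of ideals is contained in one of them.

\section{Terms}\label{sec.terms}

\emph{Grammars} are built from variables by two operations, where $n\ge0$: the \emph{tuple} $\tup{\sigma_1,\ldots,\sigma_n}$ and the \emph{binder} $\mu X.(\sigma_1|\ldots|\sigma_n)$ with \emph{alternatives} $\sigma_i$. Different binders bind different variables, and we refer to a binder by its variable. We write $\sigma_1+\ldots+\sigma_n$ for a binder whose variable does not occur.

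A \emph{term} of a grammar $\tau$ is a finite or infinite tree labelled by occurrences of subgrammars of $\tau$. Its root is labelled by $\tau$, and:
\begin{itemize}
\item a node labelled by $\tup{\sigma_1,\ldots,\sigma_n}$ has $n$ children, labelled by $\sigma_1,\ldots,\sigma_n$;
\item a node labelled by the binder $X$, called an \emph{$X$-node}, has one child, labelled by one of the alternatives;
\item a node labelled by an occurrence of the variable $X$, called an \emph{$X$-link}, has no children if $X$ is free, and otherwise has one child, which is an $X$-node.
\end{itemize}
The \emph{leaves} are the nodes labelled by $\tup{}$. A node is \emph{proper} if its label is not a binder. In a \emph{partial term} children may be missing. A \emph{cone} is defined like a term, except that its root may have any label. For example, the terms of $\mu X.(\tup{}\,|\,\tup{X,X})$ represent the ordered full binary trees.

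For $X$-nodes $u\le u'$ we write $u\leadsto u'$ if all labels on $[u,u']$ lie in the binder $X$. An \emph{embedding} of (partial) terms or cones is a map $e$ that preserves labels, sends the root to the root, and satisfies the following whenever $v$ is a child of $u$:
\begin{itemize}
\item if $u$ is proper, then $e(v)$ is a child of $e(u)$;
\item otherwise $e(v)$ is the child of some $u'$ with $e(u)\leadsto u'$.
\end{itemize}
Embeddings are injective, preserve meets and $\leadsto$, and are closed under composition. If $u\leadsto u'$ in $Z$, then whatever embeds in $Z_{u'}$ also embeds in $Z_u$: change the image of the root. We call this \emph{skipping}.

Let $u\le v$ be proper nodes and let $X$ be a bound variable. The \emph{$X$-exit} of $[u,v]$ is the first $X$-link $w$ on this path, provided it exists and all labels on $[u,w]$ lie in the binder $X$. A set of proper nodes is \emph{closed} if it contains the meets of its elements and the exits of the paths between them. The \emph{closure} of a tuple is the least closed set containing its entries. The \emph{shape} of the tuple is the isomorphism type of its closure, with the positions of the entries, the tree order, the labels, and the labels of the children through which paths leave tuple nodes.

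\begin{LEM}\label{lem.shape}
In a grammar with $q$ binders, the closure of a $k$-tuple has at most $2k(q+1)$ elements. Embeddings preserve closures and shapes.
\end{LEM}
\begin{proof}
Close the tuple under meets and add the exits of the paths between consecutive nodes. This gives the bound, provided the result is closed. An exit of a longer path between the original nodes and their meets is an exit of one of its segments. Now let $w$ be the $X$-exit of a path starting at $u$. A path starting at $w$ has no exit for a binder strictly inside $X$, since it leaves that binder at once. Its exits for the other binders are also exits of its extension down to $u$. So the set is closed.

The path $[e(u),e(v)]$ arises from $[u,v]$ by inserting, at some $Y$-nodes, paths that stay in the binder $Y$ and end at $Y$-nodes. Suppose that the label of $u$ lies in the binder $X$. Until $[u,v]$ meets an $X$-link or leaves this binder, all such $Y$ lie strictly inside $X$. The inserted paths then contain no $X$-link. Hence $e$ preserves the existence and the position of each exit.
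\end{proof}

A partial term of a grammar without free variables \emph{presents} a structure $M$ if the elements of $M$ are its leaves and the shape of a tuple determines its atomic type. By Lemma~\ref{lem.shape}, every self-embedding of the partial term then induces a self-embedding of $M$.

\begin{THM}\label{thm.term}
If $M$ is infinite, has finite clique-width and satisfies $T(2,M)<\infty$, then $M$ is presented by a term.
\end{THM}
\begin{proof}
Take $D$ for $M$, take $s$ from Theorem~\ref{thm.split}, and put $K=T(2,M)+1$. Let $c_j(v)$ be the number, modulo $K$, of nodes $u\le v$ with $s(u)=j$. Color $\{x,y\}$ by $(c_j(x\wedge y))_{j\le h}$, and choose a copy $Y$ with fewer than $K$ colors. Call the meets of distinct elements of $Y$ \emph{forks}. For each $j$ there is a residue $a_j$ that $c_j$ takes at no fork.

A node $v$ with $s(v)=j$ is a \emph{cut} if $c_j(v)=a_j+1$. Its \emph{priority} is $2j$ if it is a cut and $2j-1$ otherwise. Let $\lambda_0(v)$ record the priority and the weight of $v$ and all the residues $c_j(v)$. For each $j\le h$ and $i\le K$ let it also record $m(u,v)$, where $u$ is the $i$th last node $u\le v$ with $s(u)=j$, if there is one. Let $\lambda(v)$ consist of the values of $\lambda_0$ at $v$ and at its parent. For $z\le w$ let $\beta(z,w)$ be the word whose $q$th letter is $\lambda(v)$ for the first $v\in(z,w]$ of priority at least $q$. Its length is the largest priority on $(z,w]$.

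\medskip
\emph{Claim.} If $z$ is a fork and $z\le w$, then $\beta(z,w)$ and $\lambda_0(w)$ determine $m(z,w)$.

We use induction on the length of the word; the empty word gives the identity. Let $j$ be the largest value of $s$ on $(z,w]$, attained at $v_1<\ldots<v_n$, and let $w'$ be the parent of $v_1$. Letter $2j-1$ is $\lambda(v_1)$, and $\beta(z,w')$ is the initial segment formed by the letters that record priorities below $2j-1$. So $m(z,w')$ is determined by induction, and hence so is $m(z,v_1)$.

If the word has length $2j-1$, then no $v_i$ is a cut. Thus $n<K$, the residues determine $n$, and $\lambda_0(w)$ records $m(v_1,w)$. Otherwise the last letter is $\lambda(v_i)$ for the first cut $v_i$. Here $i\le K$, so the residues determine $i$ and this letter records $m(v_1,v_i)$. Since $c_j(z)\ne a_j$ we have $i\ge2$, and therefore $m(v_1,v_n)=m(v_1,v_i)$. Finally, $\lambda_0(w)$ records $m(v_n,w)$. This proves the Claim.

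\medskip
Let $L$ be a finite set containing all values of $\lambda_0$ and $\lambda$, and let $L\cdot\sigma$ stand for a list of alternatives $\sigma$ indexed by $L$. Put $H=2h$ and
\begin{align*}
\kappa_0&=\mu X_0.(L\cdot X_1\,|\,L\cdot\tup{X_0,X_0}\,|\,L\cdot\tup{}),\\
\kappa_q&=\mu X_q.(L\cdot X_{q+1}\,|\,\kappa_{q-1})\qquad(0<q<H),\\
\kappa_H&=\mu X_H.(\kappa_{H-1}).
\end{align*}
The forks and the elements of $Y$ form a full binary tree. We turn it into a term of $\kappa_H$. Represent each of its nodes $w$ by the tuple alternative with index $\lambda_0(w)$. Replace an edge from $z$ to $w$, where $\beta(z,w)=\ell_1\ldots\ell_p$, by the path with labels
$$
X_0,\ \kappa_0,\ X_1,\ \kappa_1,\ \ldots,\ X_p,\ \kappa_p,\ \kappa_{p-1},\ \ldots,\ \kappa_0,
$$
using the occurrence of $X_q$ with index $\ell_q$ for $q\ge1$. Put the path $\kappa_H,\ldots,\kappa_0$ below the root.

For any $z<w$ in the binary tree, the $q$th letter of $\beta(z,w)$ exists exactly when $[z,w]$ has an $X_q$-exit, and it is the index of that exit. By the Claim, the shape of a tuple from $Y$ determines its diagram. So the term presents $Y\cong M$.
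\end{proof}

\section{Expressions}\label{sec.expr}

All terms in this section are finite. Suppose that each free variable $X$ of $\tau$ is assigned a quasi-order $Q_X$. Let $\tau(Q)$ be the set of terms whose free $X$-links are decorated by elements of $Q_X$. We write $t\le t'$ if some embedding of $t$ into $t'$ weakly increases the decorations.

Let $\tau=\mu X.(\sigma_1|\ldots|\sigma_n)$ and $P=\tau(Q)$. Cutting at the $X$-links divides a term into \emph{blocks}, each a term of some $\sigma_i$. The \emph{arguments} of $t\in P$ are the terms attached to the $X$-links of its first block. Regarding them as decorations, we identify $P$ with the disjoint union of the sets $\sigma_i(Q,P)$. Then $t\le t'$ in $P$ if and only if $t\le t'$ in some $\sigma_i(Q,P)$, or $t$ is below an argument of $t'$.

\begin{LEM}[cf.\ \cite{Hasegawa}]\label{lem.wqo}
If all $Q_X$ are wqos, then so is $\tau(Q)$.
\end{LEM}
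\begin{proof}
We use induction on $\tau$. Variables are trivial and tuples give finite products. For a binder, suppose that there is a bad sequence, and choose one by minimizing the sizes of its members in turn. By minimality, the set $P_0$ of all arguments of its members is a wqo. The sequence lies in the union of the wqos $\sigma_i(Q,P_0)$, so it is not bad.
\end{proof}

\begin{LEM}\label{lem.point}
Let $V$ be a set of occurrences of $\tup{}$ or of free variables in $\tau$. There is a grammar $\tau^\bullet$ whose terms represent the terms of $\tau$ with one distinguished node labelled in $V$. The representation has the same proper nodes, and embeddings of representations induce embeddings of the underlying terms.
\end{LEM}
\begin{proof}
If $\tau$ is $\tup{}$ or a variable, take $\tau$ if $\tau\in V$ and the empty sum otherwise. For any other tuple, take the sum over $i$ of the tuples in which $\sigma_i$ is replaced by $\sigma_i^\bullet$. For a binder $X$, add the occurrences of $X$ to $V$ and take $\mu X^\bullet.(\sigma_1^\bullet|\ldots|\sigma_n^\bullet)$. Here we replace the distinguished copies of $X$ by $X^\bullet$ and the other copies by $\tup\tau$. In each case a $\leadsto$-path projects to a $\leadsto$-path.
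\end{proof}

We now define the \emph{expressions} for $\tau$, and their \emph{unfoldings} $\rho[m]$ for $m\ge1$, which are terms of $\tau$. The only expression for a variable is a link, which unfolds to itself. An expression for a tuple is a tuple of expressions and unfolds componentwise.

An expression for $\mu X.(\sigma_1|\ldots|\sigma_n)$ is built recursively, in one of two ways.
\begin{itemize}
\item A \emph{plain} expression is an expression $f$ for some $\sigma_i$, each of whose $X$-links carries an expression for the binder. Its unfolding has first block $f[m]$, and every copy of a link carrying $\rho$ receives the argument $\rho[m]$.
\item A \emph{loop} $(f_1,\ldots,f_p;b)$ consists of an expression $b$ for the binder, its \emph{base}, and a list of \emph{entries}. An entry is like a plain expression, except that at least one of its $X$-links is a \emph{mark} and carries nothing. To \emph{apply} an entry to a term $t$, unfold it as above and give the argument $t$ to every copy of a mark. A \emph{round} applies $f_p,\ldots,f_1$ in turn. The unfolding of the loop results from $b[m]$ by $m$ rounds.
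\end{itemize}
Each proper node $x$ of $\rho[m]$ is a copy of a node $\pi(x)$ of $\rho$. Since entries have marks, every leaf and free link of $\rho$ that stands for a leaf or free link of $\tau$ has a copy in every unfolding.

It is essential that the expressions for $\tau$ are themselves the terms of a grammar $\tau'$. Let $X'=X$ and $\tup{\sigma_1,\ldots,\sigma_n}'=\tup{\sigma_1',\ldots,\sigma_n'}$. For a binder let
$$
\tau'=\mu X.\bigl(\sigma_1'\,|\ldots|\,\sigma_n'\,|\,\tup{\mu Y.(\tup{}\,|\,\tup{\varepsilon,Y}),\,X}\bigr).
$$
Here the grammar $\varepsilon$ of entries is obtained from $\sigma_1'+\ldots+\sigma_n'$ by replacing each $X$ by $X+\tup{}$, the new leaves being marks, and distinguishing one mark by Lemma~\ref{lem.point}. So we may speak of embeddings of expressions, and of expressions for expressions. The values of $\pi$ are proper nodes.

\begin{LEM}\label{lem.lift}
If $g:\rho\to\tilde\rho$ is an embedding of expressions and $m\le N$, then there is an embedding $e:\rho[m]\to\tilde\rho[N]$ with $\pi\circ e=g\circ\pi$ on proper nodes.
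\end{LEM}
\begin{proof}
We use induction on the grammar, and for a binder $X$ a further induction on $\rho$. Only binders need an argument. The embedding $g$ may first skip to a subexpression of $\tilde\rho$. Its unfolding occurs in $\tilde\rho[N]$ at an $X$-node to which we can also skip. We may therefore assume that no skipping occurs at the root.

For plain expressions, apply the induction hypotheses to the first block and to the arguments. For loops, $g$ maps the base into the base, and maps entries to entries in order, with marks going to marks. Map the application of an entry in the $i$th round from the root into the application of its image in the $i$th round from the root. Skip all other applications through copies of their marks.
\end{proof}

Suppose that the free links of $\rho$ are decorated by ideals of the orders $Q_X$. An \emph{instance} of $\rho$ is an unfolding in which each free link $x$ is decorated by an element of the ideal at $\pi(x)$. By Lemma~\ref{lem.lift}, the downward closure $\Id(\rho)$ of the set of instances is an ideal. Every term can be read as an expression without loops, so every principal ideal has this form.

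\begin{LEM}\label{lem.ideal}
If all $Q_X$ are wqos, then every ideal $I$ of $\tau(Q)$ equals $\Id(\rho)$ for some $\rho$.
\end{LEM}
\begin{proof}
We use induction on $\tau$. Ideals of a finite product are products of ideals, so let $\tau$ be a binder $X$ and let $P=\tau(Q)$. By Lemma~\ref{lem.wqo} we may assume the result for all proper subideals of $I$.

The set $I\cap\sigma_i(Q,P)$ is downward closed in $\sigma_i(Q,P)$. So it is a finite union of ideals $\Id(g)$, where $g$ is an expression for $\sigma_i$. The ideal at each $X$-link of such a $g$ is contained in $I$. Make the link a mark if its ideal is $I$, and otherwise let it carry an expression for its ideal.

A $g$ without marks is now a plain expression for a subideal of $I$. We may assume that this subideal is proper. Let $\mathcal J$ consist of these subideals and one principal subideal of $I$. Each $J\in\mathcal J$ has an expression $b_J$. Let $g_1,\ldots,g_p$ be the $g$'s with marks. Applying an instance of $g_i$ to members of $I$ gives a member of $I$. Conversely, induction on size shows that each member of $I$ is below a term built from members of $\bigcup\mathcal J$ by finitely many such applications, where different copies of marks may receive different arguments.

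\medskip
Case 1: Every unfolding of every $g_i$ has exactly one copy of a mark.

A term built as above then starts from a single member of some $J$. By skipping, it belongs to $\Id(g_1,\ldots,g_p;b_J)$. Thus $I$ is the union of these finitely many ideals, and equals one of them.

\medskip
Case 2: Some instance of some $g_i$ has at least two copies of marks.

Read this instance as an entry. For each $J\in\mathcal J$ form a new entry by letting one of its marks carry $b_J$ instead. Let $\rho$ be the loop with the entries $g_1,\ldots,g_p$, the new entries, and any $b_J$ as its base. Then $\Id(\rho)\subseteq I$. For large $m$, a given member of $\bigcup\mathcal J$ embeds in the result of any one round with suitable decorations, and each further application needs only one more round. Hence $I\subseteq\Id(\rho)$.
\end{proof}

The \emph{pattern} of a tuple of proper nodes of $\rho[m]$, or of a closed set, is its shape together with the values of $\pi$ on its closure. For fixed $\rho$ and $k$ there are finitely many patterns of $k$-tuples. In the rest of this section, a copy is the image of a $\pi$-preserving embedding.

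\begin{LEM}\label{lem.ramsey}
For every $\rho$, every pattern $\mathcal P$ of a closed set and all $m,c\ge1$ there is an $N$ such that every $c$-coloring of the closed sets with pattern $\mathcal P$ in $\rho[N]$ is constant on a copy of $\rho[m]$.
\end{LEM}
\begin{proof}
We use induction on the grammar. By the usual product argument, the statement for several pairs $(\rho_i,\mathcal P_i)$ implies the statement for colorings of sequences of sets, one from each $\rho_i[N]$. This settles tuples, and variables are trivial. Let the grammar be a binder $X$. We use a further induction on the size of $\mathcal P$, for all $\rho$ at once.

It is convenient to allow irregular unfoldings. A \emph{derivation} of a plain expression $f$ has first block $f[m]$ for any $m$, and its arguments are any derivations of the expressions carried by the links. A derivation of a loop is either a derivation of its base, or is formed in the same way from one entry, with derivations of the loop at the copies of marks. Unfoldings are derivations, and each derivation of $\rho$ has a copy in $\rho[N]$ for large $N$. So it suffices to prove the lemma for derivations. Call a block an \emph{$f$-block} if it comes from the plain expression or entry $f$.

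A nonempty closed set consists of its \emph{trace} on the block containing its least element, and of closed sets lying above some $X$-links of the trace. Its pattern determines the kind $f$ of this block, the pattern of the trace, and the patterns of the other parts. The latter are smaller than $\mathcal P$. The lemma follows from the next two steps.

\medskip
\emph{Step 1.} For every derivation $S$ there is a derivation $S'$ such that, for any coloring of the sets with pattern $\mathcal P$ in $S'$, on some copy of $S$ the color depends only on the block containing the least element.

We use induction on $S$. Take $S_1',\ldots,S_n'$ for the arguments $S_1,\ldots,S_n$ of $S$. If the first block is not an $f$-block, it suffices to replace $S_i$ by $S_i'$. Otherwise, enlarge this block so that every coloring of traces is constant on a copy of it. This is possible by the induction on the grammar. At each $X$-link of the enlarged block put a derivation that contains all those $S_i'$ which derive the appropriate expression. Enlarge these derivations, using the smaller patterns and the product argument once for each possible trace.

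Given a coloring, we can now shrink the arguments until the color of a set starting in the first block depends only on its trace. We then shrink that block until the color is constant, and finally shrink each $S_i'$ to $S_i$.

\medskip
\emph{Step 2.} For every derivation $S$ there is a derivation $S'$ such that every coloring of the $f$-blocks of $S'$ is constant on a copy of $S$.

It suffices to consider two colors, red and blue. We use induction on $\rho$; the argument is the familiar pigeonhole principle for trees (cf.\ \cite{Deuber}). If $\rho$ is the plain expression $f$, there is just one $f$-block. Three cases remain.

Suppose that $\rho$ is a loop with entry $f$. We may take $S=\rho[m]$. Keep the parameter $m$ but use very many rounds. If above some node there are $m$ consecutive rounds without a red $f$-block, they give a blue copy, which we finish by skipping to the base. Otherwise a red $f$-block occurs within $m+1$ rounds above each copy of a mark that has so many rounds above it. We then build a red copy greedily.

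Suppose that $f$ lies in the base of the loop $\rho$. Use $2m$ rounds. By induction we may assume that each derivation of the base has one color. If some copy of a mark at the end of the first $m$ rounds has only blue bases above it, we obtain a blue copy. Otherwise keep these $m$ rounds and skip to red bases.

Finally, suppose that $f$ lies in the expression carried by a link $x$ of $f_0$, where $f_0$ is $\rho$ itself or an entry of $\rho$. By induction we may assume that the derivation at each copy of $x$ has one color, which we assign to that copy. Enlarging the $f_0$-blocks as in Step~1, we can make this color constant within each $f_0$-block. What remains is a coloring of $f_0$-blocks, which we have already treated.
\end{proof}

Applying the lemma and the product argument to all patterns in turn gives the following.

\begin{COR}\label{cor.canon}
For all expressions $\rho_1,\ldots,\rho_j$ and all $k,m,c$, every sufficiently large $N$ has the following property. For each $c$-coloring of the tuples of at most $k$ proper nodes from the disjoint union of the $\rho_i[N]$, there are copies of the $\rho_i[m]$ on which the color depends only on which entries lie in which $\rho_i[N]$ and on the patterns of these subtuples.
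\end{COR}

\section{Structures of finite rank}\label{sec.rank}

Let $\tau$ be a grammar without free variables. The cones whose root is an $X$-node are the terms of a grammar $\tau^X$ without free variables, and have the same embeddings. To obtain $\tau^X$, take the binder $X$ and replace each of its free variables $Y$ by $\tup{\tau^Y}$, working from the outer binders inwards.

We define grammars $\tau_0,\tau_1,\ldots$ by adding alternatives to the binders of $\tau$. The grammar $\tau_0$ has a new leaf, the \emph{stop}, at each binder. Given $\tau_r$ and a binder $X$ of $\tau$, let $\gamma_r^X$ be $(\tau_r)^X$ with a new leaf, the \emph{hole}, added to its outermost binder only. A finite term of $\gamma_r^X$ with at least one hole is an \emph{$X$-context of rank $r$}. Note that one can skip from its root to the parent of any hole.

We obtain $\tau_{r+1}$ from $\tau_r$ by adding to each binder $X$ of $\tau$ the alternative
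$$
\bigl\langle((\gamma_r^X)')^\bullet\bigr\rangle,
$$
where the distinguished node is a hole. A node with such a label is an \emph{atom}. Above it sits its \emph{body}, an expression all of whose unfoldings are $X$-contexts of rank $r$. A \emph{scheme of rank $r$} is a finite term or cone of $\tau_r$. Schemes and contexts of rank $r$ also have every larger rank.

The \emph{ports} of a scheme or context are its holes and atoms that do not lie in the body of an atom. With a scheme $s$ we associate a finitely branching tree $W(s)$, whose nodes $w$ carry \emph{pieces} $t_w$. The root carries $s$. A node $w$ has a child $wa$ for each port $a$ of $t_w$. The \emph{body} $f_{wa}$ is the body of $a$ if $a$ is an atom, and is $f_w$ if $a$ is a hole. A node $w$ of height $n\ge1$ carries $t_w=f_w[n]$.

The \emph{value} $\|s\|$ is the partial term or cone of $\tau$ obtained by gluing the pieces. We identify the parent of each port $a$ of $t_w$ with the root of $t_{wa}$, and delete all stops, ports and bodies. The value of a context is defined in the same way, except that its own holes are kept and receive no pieces.

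A structure has \emph{finite rank} if it is presented by the value of a scheme.

For example, let $\tau=\mu X.(\tup{}\,|\,\tup{X,X})$, write $\bullet$ for a leaf and $\square$ for a hole, and order the leaves from left to right. The atom with body $\tup{\bullet,\square}$ presents $\omega$, and the atom with body $\tup{\square,\tup{\bullet,\square}}$ presents $\QQ$. With two binary alternatives, read as disjoint union and join, terms present cographs. An atom with a loop in its body then presents the disjoint union of finite cliques of growing sizes.

A \emph{morphism} $\phi:W(s)\to W(\tilde s)$ is a map that preserves the root, together with embeddings $\phi_w:t_w\to t_{\phi(w)}$. We require that $\phi(wa)$ is reached from the child $\phi(w)\phi_w(a)$ by zero or more steps through holes. Steps through holes can be skipped, so a morphism induces an embedding $\|s\|\to\|\tilde s\|$.

\begin{LEM}\label{lem.value}
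Every embedding of schemes or contexts induces an embedding of their values. Up to bi-embeddability, the value at an atom with body $f$ is obtained from $\|f[1]\|$ by substituting $\|f[2]\|$ at all holes, then $\|f[3]\|$ at all new holes, and so on.
\end{LEM}
\begin{proof}
We extend the given embedding to a morphism by recursion on height. Each new node $w$ comes with an embedding of its body into the body of its prospective image. Step through holes until the parameter of the unfolding is at least that of $t_w$, and apply Lemma~\ref{lem.lift}. The same argument works if the parameters in either tree are shifted by a constant. So, up to bi-embeddability, the value at an atom does not depend on the height at which the atom occurs. The second statement follows.
\end{proof}

Fix a scheme $s$ of rank $r$ that contains an atom, and let $W=W(s)$. A \emph{point} is a proper node of a piece $t_w$, possibly inside a body; we call $w$ its \emph{carrier}. The \emph{origin} $o(w)$ of a non-root node is the last node that the path to $w$ leaves through an atom. The body $f_w$ lies in $t_{o(w)}$, so $\pi$ maps points at $w$ to points at $o(w)$.

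Morphisms preserve meets and origins. Call $\phi:W\to W$ \emph{regular} if the height of $\phi(w)$ depends only on the height of $w$, and $\pi\circ\phi_w=\phi_{o(w)}\circ\pi$ for all non-root $w$. Regular morphisms are closed under composition, and act on heights and on points.

A \emph{configuration} $(H,\bar a)$ consists of a tuple $\bar a$ of points and a finite set $H$ of heights. We require $H$ to contain $0$, the heights of the carriers and of their meets, and the height of every node that the path to a carrier leaves through an atom. Regular morphisms map configurations to configurations.

The proof of the next lemma follows the fusion argument of \cite{Milliken}, with Corollary~\ref{cor.canon} controlling the growing pieces.

\begin{LEM}\label{lem.conf}
For all $\ell\ge1$ and $k$ there is an integer $d(\ell,k)$ with the following property. For every finite coloring $\chi$ of the configurations with $|H|=\ell$ and $|\bar a|\le k$, there is a regular $\phi$ such that $\chi\circ\phi$ takes at most $d(\ell,k)$ values.
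\end{LEM}
\begin{proof}
We use induction on $\ell$, for all $k$ at once. For $\ell=1$ there are only finitely many configurations.

Let $\ell\ge2$, and let $n<n'$ be the two largest elements of $H$. Let $v_1,\ldots,v_j$ be the distinct carriers of height $n'$, where $j=0$ is allowed, and let $w_i\le v_i$ have height $n+1$. The $w_i$ are distinct, and the path from $w_i$ to $v_i$ uses only holes. The \emph{reduct} of $(H,\bar a)$ consists of:
\begin{itemize}
\item the set $H^-=H\setminus\{n'\}$ and the nodes $w_1,\ldots,w_j$;
\item the entries of $\bar a$ whose carriers are lower than $n'$, with their places in $\bar a$;
\item for each $i$, the places and the pattern of the subtuple carried by $v_i$.
\end{itemize}
Let $\bar b$ list the lower entries, the ports leading to the $w_i$, and the values of $\pi$ in the patterns. Its carriers lie below the old carriers and have heights in $H^-$, so $(H^-,\bar b)$ is a configuration. The pieces belong to finitely many grammars. By Lemma~\ref{lem.shape}, therefore, $|\bar b|\le k'$ and the reduct is coded by $(H^-,\bar b)$ and an element of a finite set $\Sigma$, where $k'$ and $\Sigma$ depend only on $s$ and $k$. A regular morphism acts on this code by moving $(H^-,\bar b)$ and fixing the element of $\Sigma$.

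\medskip
\emph{Step 1.} There is a regular $\phi$ such that $\chi\circ\phi$ depends only on the reduct, the height $n'$ and the nodes $v_i$.

Suppose that $\phi$ is defined below height $n'$. For each node $v$ of height $n'$ we already know the body $\tilde f_v$ that its image will have, and an embedding $g_v:f_v\to\tilde f_v$. Take $N$ large and choose all these images at height $N$. Lemma~\ref{lem.lift} lifts $g_v$ to $e_v:f_v[N]\to\tilde f_v[N]$.

There are finitely many choices of $H$ with maximum $n'$ and of lower entries. Through $\phi$ and the $e_v$, each choice gives a coloring of tuples from the $f_v[N]$; we use an extra color when the result is not a configuration. The number of colors of the product of these colorings is bounded independently of $N$. Apply Corollary~\ref{cor.canon} to it, and let $\phi_v$ be the resulting embedding $f_v[n']\to f_v[N]$ followed by $e_v$.

This proves Step 1. Replace $\chi$ by $\chi\circ\phi$.

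\medskip
\emph{Step 2.} There is a regular $\phi$ such that $\chi\circ\phi$ depends only on the reduct.

The \emph{hole tree} of a non-root node consists of the nodes reached from it through holes. It is finitely branching and has no maximal nodes. Suppose that $\phi$ is defined up to height $n$. We maintain, for each node $w=ua$ of height $n+1$, a strong subtree $R_w$ of the hole tree of $\phi(u)\phi_u(a)$. All the $R_w$ occupy the same heights in $W$. For $n=0$ they are the whole hole trees.

Consider an element $(x_w)$ of the level product of the $R_w$, at height $N$. For each of the finitely many reducts with $\max H^-=n$, record the value of $\chi$ determined by its image under $\phi$, the height $N$ and the nodes $x_{w_i}$, or record that no configuration has these data. By Theorem~\ref{thm.HL} we can shrink the $R_w$ so that this record is constant.

Let $\phi(w)$ be the root of $R_w$, and obtain $\phi_w$ from Lemma~\ref{lem.lift}. For a hole $a$ of $t_w$, let $R_{wa}$ be the part of $R_w$ above $\phi(w)\phi_w(a)$. For an atom $a$, choose any strong subtree of the required hole tree with the remaining heights.

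In the end, every node reached from $w$ through holes is mapped into $R_w$, and all later heights are mapped to heights of $R_w$. This proves Step 2. Again replace $\chi$ by $\chi\circ\phi$.

\medskip
Now color $(H^-,\bar b)$ by the partial function on $\Sigma$ that gives the colors of the reducts with this first component. By induction some regular morphism leaves at most $d(\ell-1,k')$ such functions. So we may take $d(\ell,k)=|\Sigma|\cdot d(\ell-1,k')$.
\end{proof}

\begin{THM}\label{thm.upper}
Every structure of finite rank has finite big Ramsey spectrum.
\end{THM}
\begin{proof}
Let $\|s\|$ present $M$, where $s$ has rank $r$. If $s$ has no atom, then $M$ is finite. Otherwise we use the notation above. The elements of $M$ are points. A path in $W$ passes through at most $r$ atoms, so each $k$-tuple from $M$ belongs to a configuration with $|H|\le 1+2k+kr$. Given a coloring of the $k$-tuples, color configurations by their tuples and apply Lemma~\ref{lem.conf} for each of these values of $|H|$ in turn. The resulting morphism induces a self-embedding of $\|s\|$, hence of $M$, whose image has at most $\sum_\ell d(\ell,k)$ colors.
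\end{proof}

\section{Structures with finite degree for pairs}\label{sec.pairs}

Throughout this section $M$ is presented by a term $Z$ of a grammar $\tau$, and $r$ is a fixed integer. For $Y\subseteq M$ let $\widehat Y$ be the partial term formed by the elements of $Y$ and all nodes below them.

A binder $X$ \emph{dominates} a branch if the branch has infinitely many $X$-nodes and its labels eventually lie in the binder $X$. Every branch is dominated by a binder, namely the outermost label that it visits infinitely often.

An \emph{$X$-kernel} is a connected set $K\subseteq Z$ without maximal nodes such that its least node is an $X$-node, all its labels lie in the binder $X$, and each of its infinite upward paths has infinitely many $X$-nodes. A kernel \emph{covers} the branches that eventually lie in it.

An $X$-context $c$ of rank $r$ \emph{fits} at an $X$-node $v\in K$ if $\|c\|$, with its holes deleted, has an embedding into $Z_v$ that maps the parents of the holes into $K$. We call $K$ \emph{homogeneous} if the same contexts fit at all its $X$-nodes.

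\begin{LEM}\label{lem.kernel}
$(a)$ Every $X$-kernel $K$ has an $X$-node $v$ such that $K_v$ is homogeneous.

$(b)$ Let $u$ be an $X$-node. Let $C$ be a closed set of branches through $u$ that are dominated by $X$ and stay in the binder $X$ from $u$ on. Then $C$ is covered by countably many homogeneous kernels.
\end{LEM}
\begin{proof}
$(a)$ The contexts that fit at $v$ form a downward closed set of contexts. This follows from Lemma~\ref{lem.value}, since the parent of a hole is sent to a node between $v$ and a node of $K$. By skipping, this set can only decrease when $v$ moves up in $K$. By Lemma~\ref{lem.wqo} we can choose $v$ for which it is minimal.

$(b)$ Remove from $C$ all relatively open subsets that are covered by countably many homogeneous kernels. Their union is so covered, because the topology has a countable base. Suppose that the closed remainder is nonempty. The nodes $\ge u$ on its branches form an $X$-kernel $K$. Take $v$ as in $(a)$. Then all branches of $C$ through $v$ are covered by countably many homogeneous kernels, so they were all removed, a contradiction.
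\end{proof}

Let $\mathcal K=(K_0,K_1,\ldots)$ be a countable, possibly empty, list of kernels. Let $g(v)$ be the least $i$ such that $v\le u$ for some $u\in K_i$, and let $g(v)=\infty$ if there is none. The function $g$ is nondecreasing along upward paths. An \emph{event} is a node that is the root, or has $g=\infty$, or has a value of $g$ different from that of its parent. Every leaf is an event. A branch is covered by $\mathcal K$ if and only if it contains finitely many events.

The events in $\widehat Y$ form a tree $E(\mathcal K,Y)$, which may be infinitely branching. For a tree $E$ let
$$
\partial E=\{u\in E:\text{some }v\ge u\text{ has infinitely many children in }E\},
$$
and let $\partial^jE$ be the $j$th iterate. The next lemma is a form of Galvin's oscillation argument.

\begin{LEM}\label{lem.osc}
Suppose that $T(2,M)\le r$. For every $\mathcal K$, each copy of $M$ contains a copy $Y$ with $\partial^{r+1}E(\mathcal K,Y)=\0$.
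\end{LEM}
\begin{proof}
Number the nodes of $Z$ so that parents precede children. For distinct leaves $x,y$, list in this order the events that are $\le$ exactly one of them. Let $\mathrm{osc}(x,y)$ be the number of maximal runs in the list that belong to the same leaf. Inside the given copy choose a copy $Y$ on which $\min\{\mathrm{osc},2r+2\}$ takes at most $r$ values, and put $E=E(\mathcal K,Y)$.

It suffices to show that $\partial^jE\ne\0$, where $j\ge1$, gives a pair from $Y$ with oscillation $2j$. Start with a node $x_j=y_j$ that has infinitely many children in $\partial^{j-1}E$. For $i=j-1,\ldots,0$ proceed as follows. Choose a child of $x_{i+1}$ in $\partial^iE$ whose number exceeds those of all nodes chosen so far. Extend it to a node $x_i$ with infinitely many children in $\partial^{i-1}E$ if $i\ge1$, and to a leaf $x_0\in Y$ if $i=0$. Then obtain $y_i$ from $y_{i+1}$ in the same way. Each extension contributes one run, so $\mathrm{osc}(x_0,y_0)=2j$.
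\end{proof}

\begin{LEM}\label{lem.cover}
Suppose that $T(2,M)\le r$. There are a copy $Y$ and a countable list $\mathcal K$ of homogeneous kernels such that $\mathcal K$ covers all branches of $\widehat Y$ and $\partial^{r+1}E(\mathcal K,Y)=\0$.
\end{LEM}
\begin{proof}
We treat the binders one at a time, inner binders before the binders containing them. We maintain $Y$ and $\mathcal K$ so that every branch of $\widehat Y$ dominated by a treated binder is covered. Initially $Y=M$ and $\mathcal K$ is empty.

Let $X$ be the next binder. Shrink $Y$ by Lemma~\ref{lem.osc} and put $E=E(\mathcal K,Y)$. If $u\in\partial^jE\setminus\partial^{j+1}E$, then the nodes $\ge u$ of $\partial^jE$ form a finitely branching tree. Its infinite paths determine a compact set $C_u$ of uncovered branches of $\widehat Y$. Along any uncovered branch of $\widehat Y$, the largest $j$ for which the current event lies in $\partial^jE$ is nonincreasing, hence eventually constant. So every such branch lies in some $C_u$.

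For an $X$-node $v$, consider the closed set of branches in $C_u$ that pass through $v$ and then stay in the binder $X$. They are uncovered, so no binder strictly inside $X$ dominates them. Hence they are dominated by $X$, and Lemma~\ref{lem.kernel}$(b)$ applies. Add the resulting kernels to $\mathcal K$, for all $u$ and $v$. This treats $X$.

After the last binder, apply Lemma~\ref{lem.osc} once more.
\end{proof}

\begin{LEM}\label{lem.hull}
Let $\0\ne Y\subseteq M$. Suppose that a countable list $\mathcal K$ of homogeneous kernels covers all branches of $\widehat Y$, and that $\partial^{r+1}E(\mathcal K,Y)=\0$. Then there is a scheme $s$ of rank $r$ with $\widehat Y\hookrightarrow\|s\|\hookrightarrow Z$.
\end{LEM}
\begin{proof}
The tree $E=E(\mathcal K,Y)$ has no infinite path. We show by induction on $j\le r$ that for each $v\in E\setminus\partial^{j+1}E$ there is a scheme $s_v$ of rank $j$ with
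$$
\widehat Y_v\hookrightarrow\|s_v\|\hookrightarrow Z_v.
$$
The lemma is the case where $v$ is the root and $j=r$. We use the fact that any finite initial part of a cone of $Z$ can be \emph{padded} to a scheme of rank $0$: add the missing children of proper nodes until only binder nodes lack children, and put stops on these.

If $j=0$, then $E_v$ is finite by K\H onig's lemma. Since leaves are events, $\widehat Y_v$ is finite, and we pad it.

Let $j\ge1$. By K\H onig's lemma only finitely many nodes $\ge v$ lie in $\partial^jE$. Call a node $u\in\widehat Y_v$ \emph{ready} if, for some $X$, it is an $X$-node of the $X$-kernel $K_{g(u)}$ and no node strictly above it lies in $\partial^jE$. On each branch of $\widehat Y$ through $v$ the function $g$ is eventually constant and finite, so the branch contains a ready node. Cutting $\widehat Y_v$ at its minimal ready nodes therefore leaves a finite tree. We pad this tree and put an atom on each minimal ready node $u$. It remains to choose the atom so that its value lies between $\widehat Y_u$ and $Z_u$.

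Put $K=K_{g(u)}$. A child of a node of $K_u$ that is not in $K$ is an event. If it belongs to $\widehat Y$, it has a scheme of rank $j-1$ by induction. For an $X$-node $w\in K_u$ form a context $c_w$ as follows. Take the part of $K$ from $w$ up to the next $X$-nodes, which is finite, and put holes on those $X$-nodes. For each child outside $K$ of the other nodes, attach its scheme if it belongs to $\widehat Y$, and pad otherwise. Then $c_w$ has rank $j-1$ and fits at $w$.

Let $\mathcal C$ be the set of contexts of rank $j-1$ that fit at $u$. By homogeneity it contains every $c_w$, and its members fit at every $X$-node of $K$. Hence, if $c,c'\in\mathcal C$, the result of substituting $c'$ at all holes of $c$ is in $\mathcal C$. By skipping, both $c$ and $c'$ embed in this result. So the downward closure of $\mathcal C$ is an ideal, and by Lemma~\ref{lem.ideal} it equals $\Id(f)$ for an expression $f$. This expression has a hole, and we take it as the body of the atom.

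Each $f[n]$ is a context below a member of $\mathcal C$, so it fits at every $X$-node of $K$. Embedding $\|f[1]\|,\|f[2]\|,\ldots$ one after another and using Lemma~\ref{lem.value}, we embed the value at the atom into $Z_u$.

Conversely, $\widehat Y_u$ embeds in the tree obtained by gluing the $\|c_w\|$ along $K_u$. Each $c_w$ embeds in $f[n]$ for all large $n$. We can therefore embed these contexts one after another into the value at the atom, skipping through holes until $n$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Finite structures satisfy all three conditions, so let $M$ be infinite. The implication $(a)\Rightarrow(b)$ is trivial, and $(c)\Rightarrow(a)$ follows from Theorem~\ref{thm.upper}.

Assume $(b)$. By Theorem~\ref{thm.term}, $M$ is presented by a term $Z$. Put $r=T(2,M)$. Lemmas~\ref{lem.cover} and~\ref{lem.hull} give a copy $Y$ and a scheme $s$ with $\widehat Y\hookrightarrow\|s\|\hookrightarrow Z$. Pull the structure of $M$ back to the leaves of $\|s\|$, and call the result $N$. Embeddings preserve shapes, so $\|s\|$ presents $N$ and the first embedding maps the structure $Y$ into $N$. Thus $M\cong Y\hookrightarrow N\hookrightarrow M$.
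\end{proof}

\begin{COR}
In a given finite relational language there are, up to bi-embeddability, only countably many countable structures of finite clique-width with finite spectrum.
\end{COR}
\begin{proof}
There are countably many schemes. By Lemma~\ref{lem.shape}, the value of each presents only finitely many structures.
\end{proof}

The proof also gives a sufficient condition that mentions neither colorings nor schemes.

\begin{COR}\label{cor.CB}
If $M$ is presented by a term whose space of branches has empty $r$th Cantor--Bendixson derivative for some $r<\omega$, then $\spec(M)$ is finite.
\end{COR}
\begin{proof}
There are countably many branches. By Lemma~\ref{lem.kernel}$(a)$, each has a final segment that is a homogeneous kernel. Let $\mathcal K$ list these segments and put $E=E(\mathcal K,M)$. If an event $v$ has infinitely many children in $\partial^jE$, then these leave the branch of $K_{g(v)}$ at unbounded heights. By induction on $j$, this branch belongs to the $j$th derivative. Hence $\partial^{r+1}E=\0$. By Lemma~\ref{lem.hull}, $M$ is bi-embeddable with a structure of finite rank, and Theorem~\ref{thm.upper} applies.
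\end{proof}

A scattered chain of finite Hausdorff rank is the set of leaves of such a binary tree, ordered from left to right. So Corollary~\ref{cor.CB} contains the positive result on scattered chains in Theorem~\ref{thm.chains}.

\paragraph{Open problem.}
Our proof needs a tree decomposition from the start, and says nothing about structures of infinite clique-width. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that hereditary graph classes that are well-quasi-ordered with two labels have bounded clique-width, and their proof passes through monadic dependence. Suppose that the finite induced subgraphs of a countable graph $G$ form a monadically dependent class and that $T(2,G)<\infty$. Must $G$ have finite clique-width? A positive answer would extend Theorem~\ref{thm.main} to all graphs with a monadically dependent age.

\end{document}
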